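# Containment of Conjunctive Queries over Semirings: A Decidability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when query containment is decidable for a broad class of naturally ordered semirings. A semiring has *finite offset* if the sequence $1,\ 1+1,\ 1+1+1,\dots$ is eventually constant. Over a semialgebraic semiring, we prove that containment of conjunctive queries (CQs) is decidable if and only if the semiring has finite offset. In that case it remains decidable with unions, disequations and negated atoms. Otherwise it is co-c.e.-complete.

The same criterion holds for semifields and, relative to their valid polynomial inequalities, for all semirings of *finite breadth*. These include every totally ordered semiring. The main step is a reduction from bag containment, recently proved undecidable, that needs no subtraction, division or cancellation. We also show that containment of unions of CQs with disequations is $\Pi^p_2$-complete over every finite semiring, and we construct a finite semiring over which plain CQs are already this hard.

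**Keywords:** query containment, conjunctive queries, semiring semantics, negative information, undecidability

## 1 Introduction

**Motivation.** Containment of CQs is NP-complete under set semantics [4]. Chaudhuri and Vardi [5] raised the problem for bag semantics. There it was shown undecidable for unions of CQs (UCQs) [13], then for CQs with disequations [14], and very recently for CQs themselves, by Konstantinidis, Li and Mogavero [15] and by Chen [6]. Sets and bags are the cases $\mathbb B$ and $\mathbb N$ of semiring semantics [11]. We ask which property of a semiring accounts for the difference.

**Semiring Semantics.** Green [10] proved decidability for the main provenance semirings. Kostylev, Reutter and Salamon [16] axiomatized the semirings for which various homomorphism tests are correct, and developed a small-model method for idempotent semirings. The tropical case is treated in [3]. These results give sufficient conditions for decidability.

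Necessary conditions are harder to obtain, because undecidability does not pass from $\mathbb N$ to the semirings containing it: CQ containment over $\mathbb N[X]$ is in NP [10]. The containment relation already changes in the nonnegative expectation semiring $\mathbb R_{\ge0}[\varepsilon]/(\varepsilon^2)$ (cf. [8]). For example, under bag semantics,
$$\exists x,y\,(R(x,y)\wedge R(y,x))\quad\text{is contained in}\quad \exists x,y\,(R(x,y)\wedge R(x,y)).$$
The annotations $R(a,b)=1$ and $R(b,a)=\varepsilon$ give these queries the incomparable values $2\varepsilon$ and $1$.

**Negative Information.** Badia, Noguera, Petreni, Portone and Tannen [1] add disequations and negated atoms, and obtain complexity bounds for distributive lattices and a list of provenance semirings. They also announce results for the tropical, Viterbi, arctic and Łukasiewicz semirings. Their open questions concern other negations, other classes of interpretations, and a general algebraic analysis. We give such an analysis at the level of decidability.

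**Contributions.** All our semirings are commutative and naturally ordered. A semiring has *finite breadth* if, for some $d$, among any $d+1$ elements one lies below the sum of the others. We prove the following.

1. Over a semialgebraic semiring, CQ containment is decidable exactly when the semiring has finite offset. The same holds with unions, disequations and negated atoms, under any semialgebraic rule for annotating negations (Theorem 13).
2. Over a semiring of finite breadth, finite offset yields counterexamples with linearly many elements. Its absence makes CQ containment undecidable (Theorems 6 and 12).
3. Over a semifield, CQ containment is decidable exactly when $1+1=1$ (Corollary 14).
4. Over every finite semiring, containment of UCQ$^{\neq}$s is $\Pi^p_2$-complete. Over some finite semiring, so is containment of CQs (Theorem 17).

The undecidability results take the theorem of [6, 15] as input. What we add is its transfer to all these semirings (Theorem 8).

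**Table 1.** Summary of containment results.

| Semirings | CQs | UCQ$^{\neq}$s |
|---|---|---|
| Finite | in $\Pi^p_2$, complete for some | $\Pi^p_2$-complete |
| Semialgebraic with finite offset (tropical, Łukasiewicz, top-$k$) | decidable | decidable |
| Other semialgebraic ($\mathbb R_{\ge 0}$, expectation) | co-c.e.-complete | co-c.e.-complete |
| Totally ordered without finite offset | undecidable | undecidable |
| Non-idempotent semifields | undecidable | undecidable |
| $\mathrm{Trio}(X)$ for finite $X$; $\mathbb N[X]$ truncated at a fixed degree | undecidable | undecidable |
| For comparison: $\mathbb N[X]$ and $\mathrm{Trio}(X)$ for infinite $X$ | NP-complete [10] | in $\mathrm{coNP}^{\mathrm{PP}}$ [1] |

## 2 Preliminaries

### 2.1 Semirings

Throughout, $K$ is a commutative semiring with $0\ne1$. We assume that its natural preorder, given by $a\le b$ iff $a+c=b$ for some $c$, is a partial order. An integer $n$ also denotes the sum of $n$ copies of $1$. A *semifield* is a semiring whose nonzero elements are invertible. We write $[n]=\{1,\dots,n\}$.

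**Definition 1** (cf. [16]). $K$ has *offset* $k\ge1$ if $k=k+1$ in $K$. It has *finite offset* if this holds for some $k$, and it is *idempotent* if this holds for $k=1$.

If $K$ has no finite offset, then $0<1<2<\cdots$ in $K$, so $\mathbb N\to K$ is an order embedding.

**Definition 2.** A preorder $\preceq$ on $K$ is *admissible* if it contains $\le$ and both operations are monotone for it. It has *breadth at most* $d\ge1$ if for all $a_0,\dots,a_d\in K$, not necessarily distinct, there is an $i$ with
$$a_i\preceq\sum_{j\ne i}a_j .$$
The breadth of $K$ is that of $\le$. We say that $K$ has *residual breadth at most* $d$ if $\le$ is an intersection of admissible preorders of breadth at most $d$.

For idempotent $K$, this is the classical breadth of a semilattice [2].

We call $K$ *semialgebraic* if its carrier, a subset of some $\mathbb R^n$, and its operations are definable without parameters in the ordered field of reals. Symbols such as $\infty$ can be coded by an extra coordinate.

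**Proposition 3.**

1. Totally ordered semirings, finite semirings, and semirings with additive monoid $\mathbb N^n$ or $\mathbb R_{\ge0}^n$ have finite breadth.
2. Semialgebraic semirings have finite breadth.
3. Semifields have residual breadth $1$.

*Proof.* (1) A total order has breadth $1$. In a finite semiring, two of any $|K|+1$ elements coincide. Given $n+1$ vectors, mark for each coordinate one vector maximizing it. An unmarked vector lies below the sum of the others.

(2) The sets $\{a:a\le b\}$, for $b\in K$, form a definable family. Its VC dimension is therefore at most some finite $d\ge1$ [7, Ch. 5]. If $a_0,\dots,a_d$ violated Definition 2, then for every index set $J$ we would have $a_i\le\sum_{j\in J}a_j$ iff $i\in J$. The family would thus shatter $d+1$ points.

(3) Fritz [9] proved that the preorder of any preordered semifield is the intersection of the total semifield preorders extending it. Apply this to $\le$. ∎

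Both halves of the dichotomy use the next lemma.

**Lemma 4.** Let $\preceq$ have breadth at most $d$, let $k\ge1$, and let $t=2kd^2$. For any $a_1,\dots,a_t\in K$ there are $i\in[t]$ and pairwise disjoint $d$-element sets $W_1,\dots,W_k\subseteq[t]\setminus\{i\}$ such that $a_i\preceq\sum_{j\in W_l}a_j$ for every $l$.

*Proof.* Say that a $d$-element set $W\not\ni i$ *dominates* $i$ if $a_i\preceq\sum_{j\in W}a_j$. For each $i$, let $B_i$ be the union of a maximal family of disjoint sets dominating $i$. If the lemma fails, then $|B_i|\le b:=(k-1)d$ for all $i$.

Form a graph on $[t]$ by joining each $i$ to the members of $B_i$. A subgraph on $m$ vertices has at most $bm$ edges, so it has a vertex of degree at most $2b$. Hence the graph is $(2b+1)$-colorable. Since $t>d(2b+1)$, it has an independent set $J$ of size $d+1$. Some $i\in J$ is dominated by $J\setminus\{i\}$. This set is disjoint from $B_i$, contradicting maximality. ∎

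### 2.2 Queries and their semiring semantics

We use the query languages of [1]. Relation symbols have positive arity, there are no constants, and atoms and disjuncts may be repeated. The superscript $\neq$ allows equations and disequations, and the suffix N allows negated atoms. Queries are *safe*: each variable occurs in a positive relational atom. A query is *Boolean* if it has no free variables.

An *instance* $I$ on a finite set $A$ gives each fact $R(\vec a)$ over $A$ a value in $K$. An *interpretation* $\pi$ also gives values to the negated facts. Comparisons have value $1$ if true and $0$ if false.

A *term* of a query $P$ at $\vec a$ consists of a disjunct and an assignment of its variables that sends the head to $\vec a$. Its value is the product of the values of the literal occurrences. The sum of all terms is denoted by $P(\pi,\vec a)$. For Boolean queries without negated atoms we write $P(I)$. By safety, domain elements that occur in no nonzero positive fact are irrelevant.

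A *negation rule* is a set $\nu\subseteq K\times K$ whose first projection is all of $K$. A *$\nu$-interpretation* satisfies $(\pi(f),\pi(\neg f))\in\nu$ for every fact $f$. Three examples are:

- the model-defining interpretations of [1], where exactly one entry is $0$;
- the dually model-defining interpretations of [1], where exactly one entry is $1$;
- negation by monus, when it exists, which pairs $a$ with the least $b$ such that $1\le a+b$.

All three rules are semialgebraic when $K$ is.

### 2.3 Containment and equivalence

We write $P\sqsubseteq^\nu_K Q$ if $P(\pi,\vec a)\le Q(\pi,\vec a)$ for all $\nu$-interpretations $\pi$ and all tuples $\vec a$. Without negated atoms the rule is irrelevant, and we write $P\sqsubseteq_KQ$. Equivalence is mutual containment. Let $\mathrm{Ineq}(K)$ be the problem of deciding, for polynomials $f,g$ with coefficients in $\mathbb N$, whether $f\le g$ holds identically in $K$.

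For a finite set $D$ of facts and a Boolean CQ $P$, let $\#P(D)$ be the number of homomorphisms from $P$ to $D$. Write $P\sqsubseteq_{\mathrm{bs}}Q$, for *bag-set containment*, if $\#P(D)\le\#Q(D)$ for all $D$.

**Theorem 5** ([15, Thm. 1.1], [6, Thm. 1]). The problem "$P\sqsubseteq_{\mathrm{bs}}Q$?" for Boolean CQs is complete for the co-computably enumerable (co-c.e.) sets under many-one reductions.

## 3 Semirings with finite offset

The results of this section are collected in one theorem. Its idempotent case follows the small-model approach of [16].

**Theorem 6.** Suppose that $K$ has offset $k$ and breadth at most $d$, and put $t=2kd^2$. Alternatively, suppose that $K$ is idempotent, and put $t=1$.

1. Let $P,Q$ be UCQ$^{\neq}$Ns, with at most $v$ variables in each disjunct of $P$. If $P\not\sqsubseteq^\nu_KQ$, then there is a counterexample with at most $tv$ elements. In the absence of negated atoms, its nonzero facts can be taken among those used by $t$ terms of $P$.
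2. Containment of UCQ$^{\neq}$s over $K$ is Turing equivalent to $\mathrm{Ineq}(K)$.

**Lemma 7.** If $K$ has offset $k$ and breadth at most $d$, then every finite sum in $K$ equals a subsum with fewer than $2kd^2$ summands.

*Proof.* Consider a sum with at least $2kd^2$ summands. By Lemma 4, some summand $a$ satisfies $ka\le b$, where $b$ is the sum of the other summands. Write $b=ka+c$. Then $b+a=(k+1)a+c=b$. Delete $a$ and repeat. ∎

*Proof of Theorem 6.* (1) Suppose $P(\pi,\vec a)\not\le Q(\pi,\vec a)$. There are at most $t$ terms of $P$ whose sum $u$ satisfies $u\not\le Q(\pi,\vec a)$. This follows from Lemma 7 or, in the idempotent case, from the fact that a sum is the least upper bound of its summands.

Restrict $\pi$ to the elements used by these terms, which include those of $\vec a$. The restriction is a $\nu$-interpretation. On it, $P$ has value at least $u$ and $Q$ has value at most $Q(\pi,\vec a)$, so it is a counterexample. If there are no negated atoms, both bounds survive when we set all facts unused by these terms to $0$.

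(2) On a fixed domain and output tuple, the value of a UCQ$^{\neq}$ is a computable polynomial in the annotations. By (1), containment is therefore a computable finite conjunction of instances of $\mathrm{Ineq}(K)$.

Conversely, encode a monomial $\prod_i x_i^{e_i}$ by the CQ with head $u$ whose body consists of $G(u)$ and $e_i$ copies of each $R_i(u)$. Encode sums by unions. For nonzero $f,g$, the resulting containment says that $zf\le zg$ identically, where $z$ is a new indeterminate. This is equivalent to $f\le g$. Inequalities involving the zero polynomial are trivial to decide. ∎

## 4 Semirings without finite offset

This section proves the following transfer theorem. The reduction depends only on $d$.

**Theorem 8.** From $d\ge1$ and Boolean CQs $P,Q$ one can compute Boolean CQs $P',Q'$ with the following property. For every $K$ of residual breadth at most $d$ without finite offset, the following are equivalent:

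1. $P\sqsubseteq_{\mathrm{bs}}Q$.
2. $P'\sqsubseteq_KQ'$.

Moreover, containment of Boolean CQs over every such $K$ is co-c.e.-hard.

Let $P$ and $Q$ have $p$ and $q$ atom occurrences, respectively. Throughout this section, put
$$t=2(d+1)d^2,\qquad r=d^{d+1},\qquad \delta=t^{-(d+1)},\qquad L=r/\delta,$$
$$\alpha=(d+1)rq,\qquad \beta=\alpha p-q,\qquad C=L\,r^{rq}d^q .$$
None of these numbers depends on the size of an instance.

### 4.1 From counts to annotations

Over a totally ordered semiring, one could sort the assignments of $P$ by weight and charge each to an assignment of $Q$ built from the facts of assignments at least as heavy. In general there is no lightest assignment, and a product of heavy facts may vanish. The next lemma replaces sorting. Its sampling step is in the spirit of sample compression arguments [17].

**Lemma 9.** Let $\preceq$ be admissible of breadth at most $d$. Let $(x_h)_{h\in H}$ be a nonempty finite family in $K$, and let $S\in K$ satisfy $x_h\preceq S$ for all $h$. Then there are $h\in H$, elements $z_1,\dots,z_r\in K$, and sets $Y_1,\dots,Y_r\subseteq H$ of size at least $\delta|H|$ such that
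$$x_h^{d+1}\preceq z_1+\dots+z_r,\qquad z_j\preceq S^{d+1},\qquad z_j\preceq d\,S^dx_y\quad\text{for all }y\in Y_j .$$

*Proof.* Choose $h_1,\dots,h_t\in H$ independently and uniformly at random. For $W\subseteq[t]$ put $x_W=\prod_{j\in W}x_{h_j}$. For $|W|=d$ put
$$Y(W)=\{y\in H: x_W\preceq d\,S^{d-1}x_y\}.$$
Call a pair $(W,i)$ with $|W|=d$ and $i\notin W$ *bad* if $|Y(W)|<\delta|H|$ and $h_i\in Y(W)$. Since $h_i$ is independent of $Y(W)$, each pair is bad with probability less than $\delta$. There are at most $t^{d+1}=1/\delta$ pairs, so we can fix a choice with no bad pair.

Let $T\subseteq[t]$ have $d+1$ elements. Apply the breadth condition to the $d+1$ products $x_{T\setminus\{i\}}$, for $i\in T$. For some $i$ we obtain
$$x_{T\setminus\{i\}}\preceq\sum_{l\in T\setminus\{i\}}x_{T\setminus\{l\}}\preceq d\,S^{d-1}x_{h_i},$$
because every summand consists of $x_{h_i}$ and $d-1$ further factors. Thus $h_i$ belongs to $Y_T:=Y(T\setminus\{i\})$. As no pair is bad, $|Y_T|\ge\delta|H|$. Moreover,
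$$x_T\preceq S^{d+1},\qquad x_T\preceq S\,x_{T\setminus\{i\}}\preceq d\,S^dx_y\quad\text{for all }y\in Y_T.$$

Now apply Lemma 4 with $k=d+1$ to $x_{h_1},\dots,x_{h_t}$. It gives a sampled $h$ and disjoint $d$-element sets $W_1,\dots,W_{d+1}$ such that $x_h\preceq\sum_{j\in W_l}x_{h_j}$ for each $l$. Multiplying these inequalities gives $x_h^{d+1}\preceq\sum_Tx_T$, where $T$ ranges over the $r$ transversals of the sets $W_l$. Each transversal has $d+1$ elements, so the corresponding $x_T$ and $Y_T$ are as required. ∎

Fix an instance $I$. For an assignment $h$ of a Boolean CQ, let $w(h)$ be the value of its term. We say that $h$ *uses* the images of the atoms of that CQ.

**Proposition 10.** Suppose $P\sqsubseteq_{\mathrm{bs}}Q$, and let $\preceq$ be admissible of breadth at most $d$. Let $s\in K$, and let $H$ be a set of assignments of $P$ that use only facts $f$ with $I(f)\preceq s$. Then
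$$\sum_{h\in H}w(h)^\alpha\preceq C\,s^\beta\,Q(I).$$

*Proof.* By induction on $|H|$, we select assignments $g_{h,j}$ of $Q$, for $h\in H$ and $j\in[r]$, such that no assignment is selected more than $L$ times and
$$w(h)^\alpha\preceq r^{rq}d^q\,s^\beta\sum_{j=1}^r w(g_{h,j})\qquad\text{for all }h\in H. \tag{$*$}$$
Summing $(*)$ over $H$ then proves the proposition.

There is nothing to select if $H$ is empty. Otherwise apply Lemma 9 with $x_y=w(y)$ and $S=s^p$, obtaining $h$, the elements $z_j$ and the sets $Y_j$. Make the selections for $H\setminus\{h\}$ by induction. We then select $g_{h,1},\dots,g_{h,r}$ in turn.

Let $D_j$ be the set of facts used by the members of $Y_j$. Each member of $Y_j$ is a homomorphism from $P$ to $D_j$, so
$$\#Q(D_j)\ge\#P(D_j)\ge|Y_j|\ge\delta|H|.$$
Fewer than $r|H|$ selections have been made so far. Hence fewer than $r|H|/L=\delta|H|$ assignments have been selected $L$ times. We can therefore choose as $g_{h,j}$ a homomorphism from $Q$ to $D_j$ that has been selected fewer than $L$ times.

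It remains to check $(*)$ for $h$. Put $m=p(d+1)$, so that $z_j\preceq s^m$. Every fact $f$ used by $g_{h,j}$ is used by some $y\in Y_j$, and then $w(y)\preceq s^{p-1}I(f)$. By Lemma 9,
$$z_j\preceq d\,s^{pd}w(y)\preceq d\,s^{m-1}I(f).$$
Multiplying over the $q$ atom occurrences of $Q$ gives
$$z_j^q\preceq d^q s^{(m-1)q}\,w(g_{h,j}).$$
Finally, $w(h)^\alpha\preceq(z_1+\dots+z_r)^{rq}$. Each of the $r^{rq}$ products in the expansion contains some $z_j$ at least $q$ times. That product is therefore bounded by
$$z_j^q\,s^{m(rq-q)}\preceq d^q\,s^{mrq-q}\,w(g_{h,j}).$$
Since $mrq-q=\beta$, this proves $(*)$. ∎

### 4.2 The reduction

We first reduce to containment of a CQ in a union. The next lemma then removes the union. It adapts to arbitrary annotations the technique of Marcinkowski and Ostropolski-Nalewaja [18] for turning unions into CQs under bag semantics. Its proof is in Appendix A.

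**Lemma 11.** Let $F_0,F_1,\dots,F_m$ be Boolean CQs with equally many atom occurrences, where $m\ge 1$. In polynomial time one can compute Boolean CQs $P',Q'$ such that, for every $K$,
$$F_0\sqsubseteq_K F_1\cup\dots\cup F_m\quad\text{iff}\quad P'\sqsubseteq_KQ' .$$

*Proof of Theorem 8.* Let $P^{[\alpha]}$ be $P$ with every atom occurrence repeated $\alpha$ times. Let $P^*$ be the conjunction of $d+1$ variable-disjoint copies of $P^{[\alpha]}$. For an assignment $h$ of $P$, let $\sigma(h)$ be the *sum* of the values of its $p$ atom occurrences.

We define a UCQ $U$. Take variable-disjoint copies $P_1,\dots,P_d$ of $P$, also disjoint from $Q$. For each sequence $A_1,\dots,A_\beta$ drawn from their $dp$ atom occurrences, put into $U$ exactly $(d+1)C$ copies of the Boolean CQ with body
$$P_1^{[\alpha]}\wedge\dots\wedge P_d^{[\alpha]}\wedge A_1\wedge\dots\wedge A_\beta\wedge Q .$$
Each disjunct has $d\alpha p+\beta+q=(d+1)\alpha p$ atom occurrences, as does $P^*$. Let $P',Q'$ be the queries that Lemma 11 produces from $P^*$ and $U$. It suffices to show that $P\sqsubseteq_{\mathrm{bs}}Q$ iff $P^*\sqsubseteq_KU$.

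For a tuple $\vec h=(h_1,\dots,h_d)$ of assignments of $P$, write $s_{\vec h}=\sum_{j=1}^d\sigma(h_j)$. By construction,
$$U(I)=(d+1)\sum_{\vec h}\Big(\prod_{j=1}^d w(h_j)^\alpha\Big)\,C\,s_{\vec h}^{\,\beta}\,Q(I).$$

$(1)\Rightarrow(2)$: Let $\preceq$ be admissible of breadth at most $d$. In every tuple $(h_0,\dots,h_d)$ of assignments, some $i$ satisfies $\sigma(h_i)\preceq\sum_{j\ne i}\sigma(h_j)$. By symmetry among the $d+1$ positions,
$$P^*(I)\preceq(d+1)\sum_{\vec h}\Big(\prod_{j=1}^dw(h_j)^\alpha\Big)\sum_{h\,:\,\sigma(h)\preceq s_{\vec h}}w(h)^\alpha .$$
Every fact $f$ used by an $h$ in the inner sum satisfies $I(f)\le\sigma(h)\preceq s_{\vec h}$. Proposition 10 bounds that sum by $C s_{\vec h}^{\,\beta}Q(I)$. Hence $P^*(I)\preceq U(I)$. Since $\le$ is an intersection of such preorders, $P^*(I)\le U(I)$.

$(2)\Rightarrow(1)$: Let $M$ be the number of disjuncts of $U$. Regard a set $D$ of facts as an instance with values $0$ and $1$. As $\mathbb N\to K$ is an order embedding, $P^*\sqsubseteq_KU$ gives the integer inequality
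$$\#P(D)^{d+1}\le M\cdot\#P(D)^d\cdot\#Q(D).$$
Thus $\#P(D)\le M\cdot\#Q(D)$ for every $D$. We remove the constant by the standard direct power argument. Homomorphism counts are multiplicative under direct products, so the $n$th power of $D$ gives $\#P(D)^n\le M\cdot\#Q(D)^n$. Letting $n$ grow yields $\#P(D)\le\#Q(D)$.

The final assertion follows from Theorem 5. ∎

## 5 The dichotomy

### 5.1 Containment

**Theorem 12.** Let $K$ have finite breadth or be a semifield. The following are equivalent:

1. Containment of UCQ$^{\neq}$s over $K$ is decidable.
2. $K$ has finite offset and $\mathrm{Ineq}(K)$ is decidable.

Moreover, if $K$ has no finite offset, then containment is co-c.e.-hard already for Boolean CQs.

*Proof.* In both cases $K$ has finite residual breadth, by Proposition 3(3) for semifields. So Theorem 8 gives the last assertion. A semifield with offset $k$ satisfies $k=2k$ and $k\ne0$, and is therefore idempotent. Hence Theorem 6(2) applies whenever $K$ has finite offset. ∎

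For semialgebraic semirings the offset alone decides the matter, even with negation.

**Theorem 13.** Let $K$ be a semialgebraic semiring and $\nu$ a semialgebraic negation rule. The following are equivalent:

1. $K$ has finite offset.
2. "$P\sqsubseteq^\nu_KQ$?" is decidable for UCQ$^{\neq}$Ns.
3. "$P\sqsubseteq_KQ$?" is decidable for Boolean CQs.

Moreover, if these conditions fail, then both problems are co-c.e.-complete.

*Proof.* $K$ has finite breadth by Proposition 3. For each $n$, containment on all $\nu$-interpretations with at most $n$ elements is expressed by a computable first-order sentence about the reals. This sentence is decidable by Tarski's theorem. Hence both problems are co-c.e., and Theorem 6(1) gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is immediate. Theorem 8 gives $(3)\Rightarrow(1)$ and the hardness claim. ∎

**Corollary 14.** Over a semifield $K$, containment of CQs is decidable iff $1+1=1$. The same holds for UCQ$^{\neq}$s.

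*Proof.* By Theorem 12 and its proof, it suffices to decide $\mathrm{Ineq}(K)$ for idempotent $K$. In that case $K\setminus\{0\}$ is an abelian lattice-ordered group with join $+$. If the group is trivial, then $K=\mathbb B$. Otherwise it satisfies exactly the lattice-group identities of $\mathbb Z$ [19]. Distinguishing cases according to which variables are $0$, we see that $K$ has the same polynomial inequalities as $(\mathbb Z\cup\{-\infty\},\max,+)$. These are decidable in Presburger arithmetic. ∎

**Example 15** (Bounded provenance). For infinite $X$, the semirings $\mathbb N[X]$ and $\mathrm{Trio}(X)$ have no finite offset, yet their containment problems are decidable [1, 10]. So the breadth hypothesis in Theorem 8 cannot be dropped. Limiting the provenance in either of two natural ways destroys decidability.

First, if $X$ is finite, then $\mathrm{Trio}(X)$ has additive monoid $\mathbb N^{2^{|X|}}$, and Theorem 8 applies.

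Second, fix $e\ge1$ and discard from $\mathbb N[X]$ all monomials of degree above $e$. Setting all but $e$ chosen indeterminates to $0$ maps this semiring onto one with additive monoid $\mathbb N^n$, where $n=\binom{2e}{e}$. Every remaining monomial survives one of these maps, so together they determine the order. The residual breadth is thus at most $n$, and Theorem 8 applies again.

### 5.2 Equivalence

Equivalence is decidable on both sides of the dichotomy.

**Proposition 16.** Equivalence of UCQ$^{\neq}$s is decidable over every semialgebraic semiring and every semifield.

*Proof.* With finite offset, test containment in both directions. Otherwise $K$ contains $\mathbb N$. On each domain and output tuple, the polynomials of two $K$-equivalent queries then agree at all natural numbers, so they are identical. Hence equivalence over $K$ coincides with equivalence over $\mathbb N[X]$, which is decidable [1, §4.2]. ∎

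## 6 Finite semirings

A finite semiring has both finite offset and finite breadth. Here we can also determine the complexity.

**Theorem 17.** The following statements hold.

1. For every finite $K$, containment of UCQ$^{\neq}$s is $\Pi^p_2$-complete. So is containment of UCQ$^{\neq}$Ns, under any negation rule and any fixed arity bound of at least $2$.
2. There is a finite idempotent semiring over which containment of Boolean CQs is $\Pi^p_2$-complete.

*Proof of the upper bounds.* By Theorem 6(1), a failed containment has a counterexample of polynomial size. Guess it, together with fewer than $2kd^2$ terms of $P$ and fewer than $2kd^2$ terms of $Q$. Let their sums be $a$ and $b$. Check that $a\not\le b$, and check universally that $b+x=b$ for the value $x$ of every other term of $Q$.

If the checks succeed, then $Q$ has value $b$ and $P$ has value at least $a$, so containment fails. Conversely, if containment fails, Lemma 7 provides successful guesses. Thus non-containment is in $\Sigma^p_2$. ∎

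The lower bounds are proved in Appendix B. By item (2), unless the polynomial hierarchy collapses, CQ containment over finite semirings cannot always be certified by polynomially many homomorphisms and a polynomial-time check.

## 7 Concluding remarks

For semialgebraic semirings and for semifields, containment is decidable exactly when repeated addition of $1$ stabilizes. Several questions remain open.

1. Our classification does not cover all semirings. Is there one with finite offset and decidable polynomial inequalities, but undecidable containment of UCQ$^{\neq}$s? By Theorem 6, it would be non-idempotent and of infinite breadth.
2. For which finite semirings is CQ containment in NP?
3. What is the exact complexity on the decidable side of Theorem 13, and how does it depend on the negation rule?

## A Omitted Proofs from §4.2

*Proof of Lemma 11.* We first arrange that each relation symbol occurs equally often in all the $F_i$. Let $R_1,\dots,R_e$ be the symbols and $\rho$ their largest arity. In each query, introduce new existential variables $c_1,\dots,c_e$ and add an atom $G(c_1,\dots,c_e)$. Replace every $R_j(x_1,\dots,x_l)$ by $E(c_j,x_1,\dots,x_l,x_l,\dots,x_l)$, where $E$ has arity $\rho+1$.

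On an instance $J$, the translation of $F_i$ has value
$$\sum_{\vec c}J(G(\vec c))\,F_i(J_{\vec c}),$$
where $J_{\vec c}$ reads $R_j$ from the $E$-facts beginning with $c_j$. Conversely, every instance equals $J_{\vec c}$ for some $J$ whose only nonzero $G$-fact is $G(\vec c)$, with value $1$ and distinct $c_j$. So the translation preserves and reflects the containment.

From now on the $F_i$ are the translated queries. Identifying all variables of $F_i$ gives a query $Z$ that does not depend on $i$. The terms of $Z$ are the terms of $F_i$ with constant assignments, so $Z\sqsubseteq_KF_i$ for $0\le i\le m$.

For a Boolean CQ $F$, obtain $F[u]$ by adding the variable $u$ as a new first argument to every atom. On an instance $J$ of the enlarged schema, its value at $u=a$ is $F(J_a)$, where $J_a$ is the slice of $J$ with first argument $a$.

Take a new unary symbol $V$ and a new $m$-ary symbol $T$. Let $\Gamma(u_1,\dots,u_m)$ be the conjunction of the $T$-atoms on the $m$ cyclic shifts of $(u_1,\dots,u_m)$. With all inner bound variables renamed apart, define
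$$P'=\exists u,v\;\big(V(v)\wedge\Gamma(u,v,\dots,v)\wedge F_0[u]\wedge\underbrace{Z[v]\wedge\dots\wedge Z[v]}_{m}\big),$$
$$Q'=\exists u_1,\dots,u_m,v\;\big(V(v)\wedge\Gamma(u_1,\dots,u_m)\wedge F_0[v]\wedge F_1[u_1]\wedge\dots\wedge F_m[u_m]\big).$$

$(\Rightarrow)$ Fix $J$, and let $\gamma_{a,b}$ be the value of $V(b)\wedge\Gamma(a,b,\dots,b)$. The choice $(u,v)=(a,b)$ contributes $\gamma_{a,b}F_0(J_a)Z(J_b)^m$ to $P'(J)$.

Suppose $a\ne b$. For each $i\in[m]$, consider the choice in $Q'$ with $u_i=a$ and with $v$ and all other $u_j$ equal to $b$. Since $\Gamma$ is invariant under cyclic shifts, this choice contributes at least $\gamma_{a,b}F_i(J_a)Z(J_b)^m$. By hypothesis, the sum of these $m$ contributions is at least the contribution of $(a,b)$ to $P'(J)$.

Suppose $a=b$. The choice $v=u_1=\dots=u_m=b$ contributes at least $\gamma_{b,b}F_0(J_b)Z(J_b)^m$, which again suffices.

Different pairs $(a,b)$ use disjoint sets of choices in $Q'$. Hence $P'(J)\le Q'(J)$.

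$(\Leftarrow)$ Given $I$, take new elements $a\ne b$. Let $J_a=I$, and let $J_b$ be the one-element instance in which every fact has value $1$. Give value $1$ to $V(b)$ and to the $T$-facts on the cyclic shifts of $(a,b,\dots,b)$. Give value $0$ to all remaining facts. Every Boolean CQ has value $1$ on $J_b$, so $P'(J)=F_0(I)$ and $Q'(J)=\sum_{i=1}^mF_i(I)$. ∎

## B Omitted Proofs from §6

*Proof of the lower bound in Theorem 17(1).* We reuse the queries of [1, §3.2]. They reduce from $3$-choosability of bipartite graphs, which is $\Pi^p_2$-complete [12]. For a graph $G$ on $[n]$, the Boolean query $P_G$ consists of:

- the atoms $R(s_1)$ and $N(s_i,s_{i+1})$ for $i<n$;
- the atoms $E(s_i,x_{i,j})$ for $i\in[n]$ and $j\in[3]$;
- disequations making $x_{i,1},x_{i,2},x_{i,3}$ distinct for each $i$.

The query $Q_G$ adds $x_{i,1}\ne x_{j,1}$ for each edge $ij$. Let $K$ have offset $k$. We claim that $G$ is $3$-choosable iff $P_G$ is contained in the union of $k$ copies of $Q_G$.

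Suppose $G$ is $3$-choosable. A nonzero term of $P_G$ gives each vertex a list of three colors. Permuting each list so that a proper coloring comes first gives a term of $Q_G$ with the same value. Any number of terms with a common value $a$ contribute at most $ka$ in total. Hence $P_G(I)\le k\,Q_G(I)$.

Otherwise, take lists that admit no proper coloring. Encode them by $E$ along a path of $n$ identifiers whose start is marked by $R$, using only the values $0$ and $1$. On this instance $P_G\ge1$ and $Q_G=0$. ∎

*Proof of the lower bound in Theorem 17(2).* Consider the commutative monoid
$$\mathcal M=\{c^is^j:0\le i,j\le2\}\cup\{\bot\},$$
where $s^3=s^2$, $c^3=\bot$, and $\bot$ is absorbing. Put $\Omega=\{s^2,\ c,\ c^2s,\ c^2s^2\}$. For $A\subseteq\mathcal M$, let
$$A^\circ=\{\gamma\in\mathcal M:\gamma a\in\Omega\text{ for some }a\in A\}.$$
The subsets of $\mathcal M$ form a semiring under union and elementwise product. We have $(A\cup B)^\circ=A^\circ\cup B^\circ$, and $\gamma\in(AB)^\circ$ iff $\gamma b\in A^\circ$ for some $b\in B$. So $A^\circ=B^\circ$ defines a congruence. Let $K$ be the quotient. It is finite and idempotent, and $[A]\le[B]$ iff $A^\circ\subseteq B^\circ$.

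Let $\Phi=\forall x_1\dots x_n\,\exists\vec y\,\varphi$, where $n\ge1$ and $\varphi$ is a nonempty 3CNF with three distinct variables per clause. We define a Boolean CQ $F_0$ on two variables $v_0,v_1$, which stand for the truth values. Its atoms are:

- $G(v_0,v_1)$;
- two *markers* $Z_1(v_0)$ and $Z_2(v_0)$;
- $X_i(v_0)$ and $X_i(v_1)$ for each $i\in[n]$;
- for each clause $\kappa$, seven *clause atoms* $R_\kappa(v_a,v_b,v_e)$ listing its satisfying assignments.

Let $U$ be the union of all Boolean CQs consisting of $G(v_0,v_1)$ and one of the following:

1. the other atoms of $F_0$, with two clause atoms replaced by two more copies of one marker;
2. both markers and one clause atom;
3. $X_i(v_0)$ and $X_i(v_1)$, for one $i$;
4. $Z_1(v_0)$, the atoms $X_1(x_1),\dots,X_n(x_n)$, and for each $\kappa$ the $R_\kappa$-atom on the variables of $\kappa$.

Pad each disjunct to the length of $F_0$ with copies of one fixed clause atom. The construction is polynomial. By Lemma 11, it suffices to show that $\Phi$ is true iff $F_0\sqsubseteq_KU$.

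*Suppose $\Phi$ is false*, as witnessed by $\vec a\in\{0,1\}^n$. Regard the atoms of $F_0$ as facts. Annotate the markers with $[\{c\}]$, each $X_i(v_{1-a_i})$ with $[\{s\}]$, and the other atoms with $1$. All remaining facts have value $0$.

The $G$-atom forces every nonzero term to fix $v_0$ and $v_1$. Then $F_0$ yields $c^2s^j$ with $j\ge1$, which lies in $\Omega$. Disjuncts of the first three kinds yield $\bot$, $c^2$ and $s$, respectively. Matches of the fourth kind are satisfying assignments of $\varphi$. These differ from $\vec a$ on some $x_i$, so they yield $cs^j$ with $j\ge1$. None of these elements lies in $\Omega$. Hence $\gamma=1$ witnesses the failure of containment.

*Suppose $\Phi$ is true.* Represent the annotations of an instance $I$ by subsets of $\mathcal M$, and let $\gamma\in F_0(I)^\circ$. There are then an assignment $h$ and, for each atom $A$ of $F_0$, an element $\mu(A)$ of the set annotating $h(A)$, such that
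$$\tau:=\gamma\prod_A\mu(A)\in\Omega.$$
It suffices to find a homomorphism $g$ from a disjunct of $U$ to $F_0$ such that $\gamma\prod_B\mu(g(B))\in\Omega$, where $B$ ranges over the atom occurrences of that disjunct. The assignment $h\circ g$ then shows that $\gamma\in U(I)^\circ$. The $G$-atom occurs once in every query, so we absorb its value into $\gamma$.

At most two factors of $\tau$ contain $c$, and at most two factors are needed to reach its exponent of $s$. As there are at least seven clause atoms, two of them can be dropped without changing $\tau$.

Suppose some marker has value $s^j$. A disjunct of the first kind then yields $\tau s^{2j}$. If $j=0$, this is $\tau$. Otherwise $\tau\in\{s^2,c^2s,c^2s^2\}$, and this subset of $\Omega$ is closed under multiplication by $s$.

We may therefore assume that both markers contain $c$. All other factors, including $\gamma$, are then powers of $s$. If $\gamma$, a marker or a clause atom contains $s$, then a disjunct of the second kind yields $c^2s$ or $c^2s^2$.

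So assume that $\gamma=1$, both markers have value $c$, and all clause atoms have value $1$. If $X_i(v_0)$ and $X_i(v_1)$ both contain $s$ for some $i$, then a disjunct of the third kind yields $s^2$. Otherwise choose each $a_i$ with $\mu(X_i(v_{a_i}))=1$. Since $\Phi$ is true, $\vec a$ extends to a satisfying assignment of $\varphi$. With this assignment, the disjunct of the fourth kind yields $c\in\Omega$. ∎

## References

[1] G. Badia, C. Noguera, G. Petreni, A. Portone, V. Tannen. Containment of conjunctive queries with negative information over semirings. arXiv:2610.27957, 2026.

[2] G. Birkhoff. *Lattice Theory*, 3rd edition. AMS, 1967.

[3] C. Carbonnel, M. Romero, S. Živný. The complexity of general-valued CSPs seen from the other side. arXiv:1710.03148.

[4] A. K. Chandra, P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. STOC 1977.

[5] S. Chaudhuri, M. Y. Vardi. Optimization of real conjunctive queries. PODS 1993.

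[6] R. Chen. Undecidability of bag query containment and unconditional linear information inequalities. arXiv:2612.24918, 2026.

[7] L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

[8] J. Eisner. Parameter estimation for probabilistic finite-state transducers. ACL 2002.

[9] T. Fritz. Abstract Vergleichsstellensätze for preordered semifields and semirings I. arXiv:2003.13835.

[10] T. J. Green. Containment of conjunctive queries on annotated relations. *Theory Comput. Syst.* 49:429–459, 2011.

[11] T. J. Green, G. Karvounarakis, V. Tannen. Provenance semirings. PODS 2007.

[12] S. Gutner, M. Tarsi. Some results on $(a:b)$-choosability. *Discrete Math.* 309, 2009.

[13] Y. E. Ioannidis, R. Ramakrishnan. Containment of conjunctive queries: beyond relations as sets. *ACM Trans. Database Syst.* 20, 1995.

[14] T. S. Jayram, P. G. Kolaitis, E. Vee. The containment problem for real conjunctive queries with inequalities. PODS 2006.

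[15] G. Konstantinidis, X. Li, F. Mogavero. Diophantus strikes back: undecidability of bag containment. arXiv:2612.33121, 2026.

[16] E. V. Kostylev, J. L. Reutter, A. Z. Salamon. Classification of annotation semirings over containment of conjunctive queries. *ACM Trans. Database Syst.* 39:1:1–1:39, 2014.

[17] N. Littlestone, M. K. Warmuth. Relating data compression and learnability. Manuscript, 1986.

[18] J. Marcinkowski, P. Ostropolski-Nalewaja. Bag semantics query containment: the CQ vs. UCQ case and other stories. arXiv:2503.07219, 2025.

[19] E. C. Weinberg. Free lattice-ordered abelian groups. *Math. Ann.* 151, 1963.
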